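# Redundancy and complementarity of selected recurrence measures in discriminating pre-ictal and inter-ictal periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A study of five epilepsy patients found determinism (DET), laminarity (LAM) and mean recurrence time to be redundant as seizure precursors, and found no benefit from adding two recurrence network measures. We determine analytically to what extent these findings are properties of the measures themselves. Every time series obeys DET ≥ LAM²/16, and the constant is optimal. For regular signals and small thresholds the optimal bound is DET ≥ LAM²/2, and we obtain all pairwise ranges of the three measures exactly. For a class of Gaussian signals we prove that the redundancy is exact. In general, however, the five measures are independent: any four can be uninformative while the five together discriminate perfectly. Finally, the published counts imply that none of the reported precursors survives the original multiple-testing procedure once valid surrogate p-values are used. No recordings are analyzed.

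## 1. Introduction

A recurrence plot (RP) marks the pairs of times at which a system takes nearby states [1]. Recurrence quantification analysis (RQA) condenses its diagonal and vertical lines into measures of complexity (MOC) [2]. Further measures arise when the RP is read as a recurrence network (RN), and Donner and colleagues suggested that the two groups complement each other [3].

Ngamga and colleagues [4] tested this suggestion on invasive electroencephalographic (EEG) recordings from five epilepsy patients. They compared three RQA measures, namely determinism (DET), laminarity (LAM) and mean recurrence time (MRT), with two RN measures, namely average path length (APL) and transitivity (Cl). They reported seizure precursors in three patients, a high redundancy among the RQA measures, and no apparent gain from combining the two groups. Such observations cannot tell whether the redundancy belongs to the measures or to the signals.

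Theoretical work has mainly concerned the values of individual measures. DET can be expressed through correlation sums [5,6] and obeys a strong law of large numbers [6]. Ramdani and colleagues derived DET for Gaussian processes [7], and studied how DET and LAM depend on the Hurst exponent of fractional Gaussian noise [8]. Donges and colleagues expressed RN measures through the invariant density [9]. We are not aware of earlier sharp bounds between diagonal and vertical line measures, or of a proof that the five measures are independent. The closest mathematical results are comparison inequalities for independent random variables [10,11].

In the present work, we derive sharp constraints among the RQA measures and identify signals for which their redundancy is exact. We then prove that combining RQA and RN measures can improve discrimination from chance to perfect. Lastly, we reassess the significance of the reported precursors.

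## 2. Data and methods

### 2.1. Signals and published data

A *signal* is a stationary ergodic process $(x_t)$ with zero mean, unit variance and amplitude density $f$. Its lag-one autocorrelation is $\rho$. With $\rho_2$ the lag-two autocorrelation, its lag-two partial autocorrelation is $\gamma=(\rho_2-\rho^2)/(1-\rho^2)$. The only empirical data we use are the numbers of tests, surrogates and detections printed in Ref. [4].

### 2.2. RQA- and RN-based measures of complexity

As in Ref. [4], where $\varepsilon=0.3$, we use no embedding and minimal line length two. For a series of length $T\ge2$, let $R_{ij}=1$ if $|x_i-x_j|\le\varepsilon$. Let $R_{ij}=0$ otherwise, and also when an index is out of range. The plot has $S=\sum R_{ij}$ recurrence points, including the main diagonal, and recurrence rate $\mathrm{RR}=S/T^2$. Among the recurrence points $(i,j)$,

- DET is the fraction with $R_{i-1,j-1}=1$ or $R_{i+1,j+1}=1$;
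- LAM is the fraction with $R_{i,j-1}=1$ or $R_{i,j+1}=1$;
- $Q$ is the fraction with $R_{i,j+1}=1$.

There are $S(1-Q)$ black vertical lines, and they alternate with white ones. Up to border effects, the mean length of the white lines is therefore

$$\mathrm{MRT}=\frac{1-\mathrm{RR}}{\mathrm{RR}\,(1-Q)}. \tag{1}$$

Thus $Q$ represents MRT at a given recurrence rate.

The measures of a signal are their limits as $T\to\infty$. Let $x'$ be an independent copy of $x$, and define the events $D_k=\{|x_k-x'_k|\le\varepsilon\}$ and $V_k=\{|x_k-x_0'|\le\varepsilon\}$. By the ergodic theorem, the empirical distribution of three consecutive samples converges weakly. The boundaries of these events have probability zero, so (cf. [6]) $\mathrm{RR}=P(D_0)$ and

$$\mathrm{DET}=P(D_{-1}\cup D_1\mid D_0),\quad \mathrm{LAM}=P(V_{-1}\cup V_1\mid V_0),\quad Q=P(V_1\mid V_0). \tag{2}$$

The RN measures ignore temporal order [3,9]. For positive continuous $f$ and independent $X,X',X''$ with this density,

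$$\mathrm{APL}=E\left\lceil \frac{|X-X'|}{\varepsilon}\right\rceil,\qquad 
\mathrm{Cl}=P\big(|X'-X''|\le\varepsilon \;\big|\; |X-X'|\le\varepsilon,\ |X-X''|\le\varepsilon\big). \tag{3}$$

For APL, note that the samples become dense on bounded intervals, where path lengths therefore tend to $\lceil|x_i-x_j|/\varepsilon\rceil$. The tails are controlled because a shortest path is monotone and advances by more than $\varepsilon$ in every two steps, so its length is at most $2|x_i-x_j|/\varepsilon+1$.

### 2.3. Assessing the discrimination of pre-seizure states

We model the pre-ictal and inter-ictal periods as two ensembles of signals, with one signal drawn for each analysis window. For a quantity $M$, let $\Delta M$ be its pre-ictal value minus an independent inter-ictal value. The area under the receiver operating characteristic (ROC) curve is

$$\mathrm{AUC}(M)=P(\Delta M>0)+\tfrac12P(\Delta M=0).$$

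In Ref. [4], significance was assessed with $n_s$ seizure time surrogates [12]. The p-value was $k/n_s$, where $k$ surrogates exceeded the observed performance. The Benjamini–Hochberg (BH) procedure [13] was then applied at level 0.1 to 1370 tests.

## 3. Results and Discussion

We first ask how much redundancy is built into the definitions. A black vertical line of length $v\ge2$ contributes $v$ points to LAM and $v-1$ to $Q$, so that

$$Q\le\mathrm{LAM}\le\min(1,2Q). \tag{4}$$

Vertical lines also force diagonal ones.

**Theorem 1.** *For every finite series and every threshold,*

$$\mathrm{DET}\ge\frac{\mathrm{LAM}^2}{16},\qquad \mathrm{DET}\ge\frac{Q^2}{6},\qquad 1-\mathrm{DET}\le2(1-Q).$$

*None of the constants 16, 6 and 2 can be replaced by a smaller one that is valid for all series and thresholds.*

The proof is in Appendix A. It needs no stationarity and applies to each individual EEG window.

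The series that come close to the first two bounds have amplitudes concentrated on a lattice. To exclude such fine structure, let $\Pi$ be the law of $(x_{-1},x_0,x_1)$ and $\Pi_u$ its translate by $(u,u,u)$. Put

$$\delta=\frac{\sup f}{\int f^2}\,\sup_{|u|\le\varepsilon}\|\Pi_u-\Pi\|,$$

where the total variation norm is the $L^1$ norm for densities. The translation leaves the increments unchanged, so $\delta$ can be small even when consecutive samples are very strongly correlated.

**Theorem 2.** *(a) Every signal with bounded $f$ satisfies*

$$\mathrm{DET}\ge\tfrac12\mathrm{LAM}^2-4\delta,\qquad \mathrm{DET}\ge Q^2-6\delta.$$

*(b) Fix a bounded continuous $f$. Consider all sequences of thresholds and signals with this density for which $\varepsilon\to0$ and $\delta\to0$. The limit points of the three pairs of measures fill exactly the following subsets of the unit square:*

$$\tfrac12\mathrm{LAM}^2\le\mathrm{DET}\le1,\qquad Q^2\le\mathrm{DET}\le1,\qquad Q\le\mathrm{LAM}\le\min(1,2Q).$$

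The proof is in Appendix B. Part (b) describes the pairwise redundancy completely in this limit. The regions are the same for every $f$, so knowing the RN measures does not narrow them. They are also wide: at LAM = 1, for instance, DET takes every value between 1/2 and 1. The constraints alone therefore do not account for the congruence observed in Ref. [4].

Second, we show that properties of the signal can account for it.

**Theorem 3.** *Let $\varepsilon\le0.7$. For Gaussian signals with $0<\rho<1$ and $0\le\gamma<1$:*

1. *APL and Cl are constant.*
2. *MRT is a strictly increasing function of $\rho$ alone.*
3. *DET and LAM are functions of $(\rho,\gamma)$, strictly increasing in $\rho$ and strictly decreasing in $\gamma$.*

The proof is in Appendix C. The class contains all Gaussian superpositions of exponentially relaxing processes, with or without white measurement noise, since these have $\rho_2\ge\rho^2$ by the Cauchy–Schwarz inequality.

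In this class, MRT and LAM determine $(\rho,\gamma)$ and hence DET. The five measures together carry exactly the information in two autocorrelation coefficients. Moreover, if $\Delta\rho\neq0$ and $\Delta\rho\,\Delta\gamma\le0$, all three RQA measures change in the direction of $\Delta\rho$. For any two ensembles in the class with $P(\Delta\rho=0)=0$, it follows that

$$|\mathrm{AUC}(M)-\mathrm{AUC}(M')|\le P(\Delta\rho\,\Delta\gamma>0),\qquad M,M'\in\{\mathrm{DET},\mathrm{LAM},\mathrm{MRT},\rho\}. \tag{5}$$

If $\gamma$ is the same in all windows, the four ROC curves coincide. This covers the first-order autoregressive model of critical slowing down, a proposed marker of seizure susceptibility [14]. It also agrees with Ref. [4], where the significant RQA measures of a patient always changed in a common direction.

Third, this exact redundancy is destroyed by arbitrarily small departures from Gaussianity.

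**Theorem 4.** *Fix any $\varepsilon>0$ and any Gaussian autoregressive signal of order at most two. There is a five-parameter family of signals through it on which $(\mathrm{APL},\mathrm{Cl},\mathrm{MRT},\mathrm{LAM},\mathrm{DET})$ has an invertible Jacobian. Using only signals whose three-point densities are arbitrarily close to the Gaussian one, one can choose pre-ictal and inter-ictal ensembles with either of the following properties.*

*(a) Any four of the measures have the same joint distribution in both ensembles, while a function of all five has $\mathrm{AUC}=1$.*

*(b) The five AUC values equal any five prescribed numbers in $[0,1]$.*

The proof is in Appendix D. In case (a), no classifier based on the RQA measures alone or on the RN measures alone does better than chance, yet their combination is perfect. This proves that the complementarity suggested in Ref. [3] can occur in its strongest form. It also shows that evaluating one measure at a time, as in Ref. [4], cannot decide whether a combination helps.

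Finally, we turn to the reported precursors. If the true and surrogate seizure times are exchangeable and there are no ties, then $k=0$ has probability $1/(n_s+1)$. The resulting p-value of zero is always rejected by BH. Phipson and Smyth [15] pointed out this danger in general; a valid p-value is $(k+1)/(n_s+1)$. Table 1 compares the expected number of zeros with the published detections.

| Patient | Tests | $n_s$ | Zeros expected without precursors | Reported detections |
|---|---|---|---|---|
| 1 | 350 | 100 | 3.5 | 2 |
| 2 | 100 | 100 | 1.0 | 0 |
| 3 | 260 | 20 | 12.4 | 10 |
| 4 | 310 | 100 | 3.1 | 24 |
| 5 | 350 | 100 | 3.5 | 0 |
| Total | 1370 | | 23.4 | 36 |

*Table 1. Detections are pairs of a measure and a recording site, counted from Section 3 of Ref. [4]. The expected values hold under any dependence between tests.*

**Proposition 5.** *Suppose that BH at level 0.1, applied to 1370 values $k/n_s$ with $n_s\le100$, rejects fewer than 136 hypotheses. Applied to the values $(k+1)/(n_s+1)$, it then rejects none.*

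*Proof.* The corrected values are at least as large as the original ones, so the new number $r$ of rejections is below 136. They are also at least $1/101$. If $r\ge1$, BH requires $0.1\,r/1370\ge1/101$, that is, $r\ge136$. Hence $r=0$. ∎

The 36 reported detections are far below this limit. For the procedure as described in Ref. [4], none of them is therefore established at the stated false discovery rate. This does not show that precursors are absent. Patient 4 has an excess of detections, whose significance depends on the dependence between channels; Markov's inequality alone bounds its probability by 0.13. A maximum statistic over channels and measures, computed with common surrogates [16], would take this dependence into account.

## 4. Conclusion

We turned the empirical comparison of RQA- and RN-based measures into exact statements. The RQA measures constrain each other through sharp inequalities, and they are exactly redundant for Gaussian relaxation signals. In general no equation links the five measures, and their combination can discriminate perfectly where any four of them fail.

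These results have limits. Theorems 2–4 concern long windows. We do not claim that $\delta$ is small for EEG at $\varepsilon=0.3$, and we have determined the pairwise ranges of the RQA measures but not their joint range. Theorem 3 excludes signals with $\gamma<0$, which include many oscillatory ones. The ensembles of Theorem 4 are constructed, so a gain in patients remains to be tested. Such a test should evaluate the measures jointly and use valid p-values.

## Appendix A. Proof of Theorem 1

We use the mass-shifting argument of Motzkin and Straus [17]. For a symmetric 0–1 matrix with unit diagonal, call an index set *independent* if all off-diagonal entries on it vanish.

**Lemma.** *Let $K,K'$ be such matrices and $M$ a nonnegative matrix. Suppose that every submatrix of $M$ with rows independent for $K$ and columns independent for $K'$ has squared spectral norm at most $C$. Then, for all nonnegative vectors $y,z$,*

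$$(y^\top Mz)^2\le C\,(y^\top Ky)(z^\top K'z).$$

*Proof.* Let $F=2C^{-1/2}y^\top Mz-y^\top Ky-z^\top K'z$. Suppose that $K_{ij}=1$ for distinct $i,j$ in the support of $y$. Then $(e_i-e_j)^\top K(e_i-e_j)=0$, so $F$ is affine along $e_i-e_j$. We can thus move all the mass of one of these indices to the other without decreasing $F$.

Repeating this for $y$ and $z$ makes both supports independent, and then $F\le2\|y\|\|z\|-\|y\|^2-\|z\|^2\le0$. Hence $F\le0$ for all nonnegative $y,z$. Rescaling $y$ optimally gives the claim. ∎

We apply the lemma with $K=R$ and all entries of $y,z$ equal to one. Write $I_x=[x-\varepsilon,x+\varepsilon]$.

*First inequality.* Let $K'$ indicate the points counted by DET, and $M$ those counted by LAM. Consider a submatrix as in the lemma. A column $j$ has at most two ones, because $I_{x_j}$ contains at most two points more than $\varepsilon$ apart from each other.

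For each one in row $i$, at column $j$, record three items:

- the half of $I_{x_i}$ that contains $x_j$;
- a sign $s=\pm1$ with $x_{j+s}\in I_{x_i}$;
- the half of $I_{x_i}$ that contains $x_{j+s}$.

Two columns with the same record are adjacent in $K'$, so a row has at most eight ones. The squared norm is at most the product of the largest row and column sums, which is 16. The lemma gives $(S\,\mathrm{LAM})^2\le16\,S\cdot S\,\mathrm{DET}$.

*Second inequality.* For $j,k<T$, put $K'_{jk}=R_{jk}R_{j+1,k+1}$ and $M_{ij}=R_{ij}R_{i,j+1}$. Their entries sum to at most $S\,\mathrm{DET}$ and to exactly $SQ$, respectively. The sign is now fixed, so a row of the submatrix has at most four ones.

The intervals of two independent rows overlap in length less than $\varepsilon$, so these rows share at most one column. Each interval meets those of at most two other rows. For the submatrix, the row sums of $MM^\top$ are therefore at most $4+1+1=6$.

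*Third inequality.* If a diagonal line ends at $(i,j)$, then either a vertical line ends at $(i,j)$ or a horizontal line ends at $(i,j+1)$. By symmetry of $R$, there are at most $2S(1-Q)$ diagonal lines. This also bounds the number $S(1-\mathrm{DET})$ of those with length one.

*Sharpness.* Let $\Lambda$ consist of $n$ consecutive multiples of $3\varepsilon/2$, and let $\Lambda'=\Lambda+3\varepsilon/4$. Apart from itself, a site is $\varepsilon$-close only to its nearest neighbors in the other lattice. Concatenate four segments:

- independent uniform samples of $\Lambda$, for a fraction $1-\eta$ of the time;
- repeated ascending sweeps through $\Lambda'$, for a fraction $\eta/4$;
- repeated descending sweeps through $\Lambda'$, for a fraction $\eta/4$;
- doublets, meaning independent uniform samples of $\Lambda'$ each written twice, for a fraction $\eta/2$.

Let $T\to\infty$ and then $n\to\infty$. Then $n\,\mathrm{RR}\to1+O(\eta)$. Each sample in $\Lambda'$ is close to two sites of $\Lambda$, and each of these is also close to its predecessor or successor. This gives $\mathrm{LAM}=2\eta+O(\eta^2)$.

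Diagonal lines arise in the limit only from two samples at the same site of $\Lambda'$ and of the same kind: ascending, descending, first of a doublet, or second of a doublet. Thus $\mathrm{DET}=4(\eta/4)^2+O(\eta^3)$, and $\mathrm{DET}/\mathrm{LAM}^2\to1/16$ as $\eta\to0$.

Now replace the doublets by long constant runs spread evenly over $\Lambda'$. To leading order, $Q=2(\eta/2)+\eta/2=3\eta/2$ and $\mathrm{DET}=(\eta/2)^2+2(\eta/4)^2=3\eta^2/8$. Hence $\mathrm{DET}/Q^2\to1/6$.

The constant 2 is approached as $w\to1$ by the signals with $Q=w$ and $\mathrm{DET}=w^2$ constructed in Appendix B. ∎

## Appendix B. Proof of Theorem 2

*Local expressions.* Let $I=[-\frac12,\frac12]$ and $W=(A,B)=(x_{-1}-x_0,\,x_1-x_0)/(2\varepsilon)$. With $|\cdot|$ denoting length for sets, define

$$h(\alpha)=|I\cap(I+\alpha)|=\max(1-|\alpha|,0),\qquad c(\alpha,\beta)=|I\cap((I+\alpha)\cup(I+\beta))|.$$

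Then $c=\max(h(\alpha),h(\beta))$ if $\alpha\beta>0$, and $c=\min(1,h(\alpha)+h(\beta))$ otherwise.

Draw $x$ from the density $f^2/\int f^2$. Then draw $W$ and $W'=(A',B')$ independently from the conditional law of $W$ given $x_0=x$. Denote the resulting average by $\langle\cdot\rangle$, and set

$$Q_0=\langle h(B)\rangle,\qquad \mathrm{LAM}_0=\langle c(W)\rangle,\qquad \mathrm{DET}_0=\langle c(W-W')\rangle. \tag{B.1}$$

In each numerator and denominator of Eq. (2), write $x_0=x$ and $x_0'=x+2\varepsilon u$ with $u\in I$. Replace the density and conditional law at $x_0'$ by those at $x$. This changes each probability by at most

$$2\varepsilon\,\sup f\,\sup_{|v|\le\varepsilon}\|\Pi_v-\Pi\|=2\varepsilon\delta\int f^2 .$$

After the replacement, the denominator is $2\varepsilon\int f^2$, and integration over $u$ gives (B.1). Each of $Q$, LAM and DET lies in $[0,1]$, and is therefore within $2\delta$ of its local expression. For part (a), it suffices to prove $\mathrm{DET}_0\ge Q_0^2$ and $\mathrm{DET}_0\ge\mathrm{LAM}_0^2/2$. By Jensen's inequality, we may do so at fixed $x$.

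*Lower bounds.* Since $c(W-W')\ge h(B-B')\ge|I\cap(I+B)\cap(I+B')|$,

$$E\,c(W-W')\ge\int_IP(u\in I+B)^2\,du\ge(E\,h(B))^2 .$$

For the second bound, split $I\cap((I+A)\cup(I+B))$ into disjoint sets $E^-\subset I+A$ and $E^+\subset I+B$ as follows. If $AB\ge0$, assign the whole set to the increment of smaller modulus, choosing $A$ in a tie. If $AB<0$, assign each point to the nearer of $A$ and $B$. With $(\alpha,\beta)=W-W'$, we claim that

$$|E^-\cap E'^-|+|E^+\cap E'^+|\le c(\alpha,\beta). \tag{B.2}$$

The two terms are at most $h(\alpha)$ and $h(\beta)$, and their sum is at most 1. This proves (B.2) unless $\alpha\beta>0$ and both intersections are nonempty.

In that case $AB<0$ and $A'B'<0$. Also, $A$ and $A'$ have the same sign, since otherwise $\alpha\beta<0$. The two intersections then lie on opposite sides of the interval between the midpoints $(A+B)/2$ and $(A'+B')/2$. This interval is thus contained in $I$, and its interior meets neither intersection. The left side of (B.2) is at most

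$$1-\tfrac12|\alpha+\beta|\le1-\min(|\alpha|,|\beta|)\le c(\alpha,\beta),$$

which proves the claim. Taking expectations gives

$$E\,c(W-W')\ge\int_I\big[P(u\in E^-)^2+P(u\in E^+)^2\big]du\ge\tfrac12\int_IP(u\in E^-\cup E^+)^2du\ge\tfrac12(E\,c(W))^2 .$$

This proves (a). Together with Eq. (4), it shows that all limit points lie in the stated regions.

*Attainment.* Approximate $f$ from below in $L^1$ by a step function $f_0$ on finitely many short cells. Build a signal from independent blocks of even length $n$, with a uniformly random time origin. Such a signal is stationary and ergodic.

A block chooses cell $C$ with probability $\int_Cf_0$. With the remaining probability, it consists of independent samples from the normalized density $f-f_0$. Regard each cell as a circle, and fill its blocks by one of the following rules, always with uniform one-point distribution. The last column is the value of (B.1) within the cell as $\varepsilon\to0$ and $n\to\infty$, when the remainder $f-f_0$ is neglected.

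| Rule | $(Q_0,\mathrm{LAM}_0,\mathrm{DET}_0)$ |
|---|---|
| Rotation with step $2\varepsilon$ | $(0,0,1)$ |
| Rotation with step $\varepsilon$ | $(\frac12,1,1)$ |
| Constant block with probability $w$, otherwise independent samples | $(w,w,w^2)$ |
| Doublets with probability $w$, otherwise independent samples | $(w/2,w,w^2/2)$ |

For the rotations, $W=(-1,1)$ and $W=(-\frac12,\frac12)$ away from the ends of the cell. In the other two rules, each increment is either zero or spread over the cell, and spread increments contribute nothing in the limit.

The signal has amplitude density exactly $f$. Each rule is invariant under rotation of its circle, and block borders have weight $O(1/n)$. Translation is continuous in $L^1$, which handles the remainder. Hence $\delta\to0$.

Cell $C$ enters (B.1) with weight $\int_Cf^2/\int f^2$, and the remainder causes an error of order $\int(f-f_0)$. With fine cells we can therefore approximate every convex combination of the tabulated points, and a diagonal sequence attains it in the limit. The three projections of this convex hull contain the regions in (b). ∎

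## Appendix C. Proof of Theorem 3

Statement 1 follows from Eq. (3). Let $a=\varepsilon/\sqrt2<1/2$, and let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $\rho=\cos\theta$, $\sigma=\sin\theta$ and $Y_i=\rho U+\sigma Z_i$. Here $U,Z_1,Z_2$ are jointly Gaussian and standard, $U$ is independent of $(Z_1,Z_2)$, and $\mathrm{corr}(Z_1,Z_2)=\gamma$. Define

$$N(\rho,\gamma)=P(|U|\le a,\ |Y_1|>a,\ |Y_2|>a).$$

The sequence $(x_t-x'_t)/\sqrt2$ has the autocorrelations of $x$, as used in Refs. [6,7]. The sequence $(x_t-x_0')/\sqrt2$ has autocorrelations $(1+\rho)/2$ and $(1+\rho_2)/2$. Hence

$$1-\mathrm{DET}=\frac{N(\rho,\gamma)}{\mathrm{RR}},\qquad 1-\mathrm{LAM}=\frac{N(\tilde\rho,\tilde\gamma)}{\mathrm{RR}},$$

where

$$\tilde\rho=\frac{1+\rho}2,\qquad \tilde\gamma=1-\frac{2(1+\rho)(1-\gamma)}{3+\rho}.$$

Note that $\tilde\gamma\in[0,1)$, and that $\tilde\gamma$ increases in $\gamma$ and decreases in $\rho$. For statement 3, it thus suffices to show that $N$ is strictly increasing in $\gamma$ and in $\theta$.

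We use Plackett's identity [18]. If a standard normal pair has correlation $r$ and density $\phi_r$, the probability that both components lie in $[m-\ell,m+\ell]$ has $r$-derivative

$$\phi_r(m+\ell,m+\ell)+\phi_r(m-\ell,m-\ell)-2\phi_r(m+\ell,m-\ell)
=\frac{e^{-m^2/(1+r)}}{\pi\sqrt{1-r^2}}\left[e^{-\ell^2/(1+r)}\cosh\frac{2m\ell}{1+r}-e^{-\ell^2/(1-r)}\right]. \tag{C.1}$$

This is positive if $r>0$, and also if $r=0$ and $m\ne0$. Taking $m=0$, $\ell=a$ and $r=\tilde\rho$ shows that $Q$ increases strictly with $\rho$. By Eq. (1), this proves statement 2.

*Dependence on $\gamma$.* Condition on $U=u$, and take $m=-\rho u/\sigma$, $\ell=a/\sigma$ and $r=\gamma$. The probability that both $Z_i$ lie outside the interval has the same derivative (C.1). Hence $\partial_\gamma N>0$.

*Dependence on $\theta$.* Only the four faces $Y_i=\pm a$ move, and they contribute equally by symmetry. The velocity $\zeta=\partial_\theta Y_1=-\sigma U+\rho Z_1$ is standard normal and independent of $Y_1$. Given $Y_1=a$ and $\zeta=z$, we have $U=\rho a-\sigma z$ and $Z_1=\sigma a+\rho z$. Put $\tau=\tan(\theta/2)\in(0,1)$ and $\kappa=\sqrt{(1-\gamma)/(1+\gamma)}\le1$. The flux through the faces is

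$$\partial_\theta N=4\phi(a)\int_{-a\tau}^{a/\tau}z\,\phi(z)\,\psi(z)\,dz,$$

where $\psi(z)$ is the conditional probability of $|Y_2|>a$:

$$\psi(z)=1-\Phi(b)+\Phi\!\left(b-\frac{2a}{\sigma\sqrt{1-\gamma^2}}\right),\qquad b=\kappa(\sigma a+\rho z).$$

For $-a\tau\le z\le a$ we have $0\le b\le\sqrt2\,a\le0.7$. The ratio $\phi(b)/(1-\Phi(b))$ is increasing and is below $3/2$ at $b=0.7$. The last term of $\psi$ increases with $z$. Therefore $(\ln\psi)'\ge-3\rho/2$ on this range.

Compare the contribution at $z=-y$ with that at $z=y/\tau$, for $0<y\le a\tau$. Using $\tau^2=(1-\rho)/(1+\rho)$,

$$\ln\frac{\tau^{-2}\phi(y/\tau)\psi(y/\tau)}{\phi(y)\psi(-y)}
\ge\ln\frac{1+\rho}{1-\rho}-\frac{a^2}{2}(1-\tau^2)-\frac32\rho a(1+\tau)
\ge\rho\,(2-a^2-3a)>0 .$$

The integral over $[0,a]$ thus outweighs that over $[-a\tau,0]$. The remaining part is positive, so $\partial_\theta N>0$. ∎

## Appendix D. Proof of Theorem 4

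Let $p(x,y,z)>0$ be the Gaussian density of three consecutive samples, and $\mu$ the standard normal law. Call a bounded, compactly supported function $g(x,y,z)$ *admissible* if its two consecutive pair marginals agree and its one-point marginal is orthogonal to $1$, $x$ and $x^2$.

For admissible $g_1,\dots,g_5$ and small $s\in\mathbb R^5$, the function $p+\sum s_kg_k$ is a positive density with consistent pair marginals. It defines a stationary second-order Markov chain with zero mean and unit variance. The chain is ergodic because its transition density is positive. By Eqs. (1)–(3), the five measures are smooth in $s$. We choose the $g_k$ so that the Jacobian at $s=0$ is triangular with nonzero diagonal. Below, $b_y$ is a narrow, compactly supported probability density centered at $y$.

*APL and Cl.* Changing the amplitude density by $\bar g$ changes these measures to first order by $\int\bar g\,\Psi_1$ and $\int\bar g\,\Psi_2$. Here

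$$\Psi_1(x)=2E\lceil|x-X|/\varepsilon\rceil,\qquad \Psi_2(x)\propto3t(x)-\mathrm{Cl}\,[m(x)^2+2\omega(x)],$$

with $m(x)=\mu(I_x)$ and $\omega(x)=\int_{I_x}m\,d\mu$. The function $t(x)\le m(x)^2$ is the probability that $x,X,X'$ are pairwise $\varepsilon$-close.

Both functions are continuous. As $|x|\to\infty$, we have $\Psi_1=2|x|/\varepsilon+O(1)$ and $\Psi_2\to0$. For $x\ge\varepsilon$, the first quarter of $I_x$ carries at least a quarter of its mass. Hence

$$\frac{\omega(x)}{m(x)^2}\ge\frac{m(x-\varepsilon/2)}{4m(x)}\to\infty\qquad(x\to\infty),$$

so $\Psi_2$ is not identically zero. Comparing behavior at $\pm\infty$ shows that $1,x,x^2,\Psi_1,\Psi_2$ are linearly independent.

There are thus five points $y_i$ at which their evaluation matrix is invertible. It remains invertible when the evaluations are replaced by averages against $b_{y_i}$. Suitable sums $\sum_ic_i\,b_{y_i}^{\otimes3}$ then give an admissible $g_1$ that changes APL but not Cl, and an admissible $g_2$ that changes Cl but not APL, to first order.

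*MRT.* Let $L>3\varepsilon$ and $d=b_0-b_L$, and put

$$g_3=\tfrac12\left(b_0^{\otimes3}+b_L^{\otimes3}\right)-\left(\tfrac12b_0+\tfrac12b_L\right)^{\otimes3}.$$

Its one-point marginal vanishes, so RR, APL and Cl are unchanged. Its pair marginal is $d\otimes d/4$. The derivative of $P(V_0\cap V_1)$ is $\frac14\iint d(y)d(z)\,\mu(I_y\cap I_z)\,dy\,dz$. This is positive because the cross terms vanish. Hence MRT changes.

*LAM and DET.* Put

$$g_4=d\otimes b_0\otimes d,\qquad g_5=(b_{3\varepsilon}-b_L)\otimes b_0\otimes d .$$

Their consecutive pair marginals vanish, so RR, APL, Cl and MRT are unchanged. By inclusion–exclusion in Eq. (2), the derivatives of $\mathrm{RR}\cdot\mathrm{LAM}$ and $\mathrm{RR}\cdot\mathrm{DET}$ in the direction of such a $g$ are

$$-\int g\;\mu(I_x\cap I_y\cap I_z)\qquad\text{and}\qquad-2\int g\;P(x_{-1}\in I_x,\ x_0\in I_y,\ x_1\in I_z).$$

For $g_4$, only the term $b_0^{\otimes3}$ contributes to the first integral, so LAM changes. For $g_5$, the first integral vanishes because $|x-y|>2\varepsilon$ on the support. As $L\to\infty$, the second integral tends to the positive contribution of $b_{3\varepsilon}\otimes b_0\otimes b_0$. For large $L$, therefore, $g_5$ changes DET alone. The Jacobian is invertible.

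*Ensembles.* By the inverse function theorem, the five measures take all values in a small cube. Rescale each coordinate so that the cube is $[0,1)^5$.

For (a), we use the familiar parity construction from secret sharing. Draw a uniform point of the cube, conditioned on the fractional part of its coordinate sum. Require this fractional part to lie in $[0,\frac12)$ for inter-ictal windows and in $[\frac12,1)$ for pre-ictal ones. In both ensembles, any four coordinates are independent and uniform. The fractional part itself separates the ensembles perfectly.

For (b), place the inter-ictal ensemble at the center of the cube. Let the $k$th pre-ictal coordinate be $3/4$ with the prescribed probability, and $1/4$ otherwise. ∎
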